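# Stable oscillating patterns without Turing instability in a starvation driven cross-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long time behaviour of the starvation driven cross-diffusion system derived by Brocchieri, Corrias, Dietert and Kim for the competition between a generalist and a specialist. Its linear analysis shows no Turing instability and predicts coexistence exactly when a switching index $\alpha$ is smaller than one. We prove that the system never has a heterogeneous coexistence steady state. Nevertheless, it does form patterns. On a suitable smooth convex habitat, and for every $\alpha>0$, it can have any prescribed number of exponentially stable, spatially heterogeneous periodic orbits. For $\alpha\ge1$ the two species then coexist stably without any coexistence equilibrium. The patterns are standing waves sustained by a resonance between two damped modes. We also prove that the linear prediction is globally correct for two natural relations between the diffusivities.

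## 1 Introduction

### 1.1 Problem setting

A generalist of density $u=u_a+u_b$ feeds on two resources with capacities $a,b>0$. It shares the second one with a specialist of density $v$. The habitat is a smooth bounded domain $\Omega\subset\mathbb R^N$. We write
$$y:=\frac{u_b+v}{b}$$
for the starvation measure of the shared resource. Brocchieri, Corrias, Dietert and Kim [4] introduced the mesoscopic system
$$\begin{cases}\partial_tu_a=d_a\Delta u_a+f_a+Q/\varepsilon,\\ \partial_tu_b=d_b\Delta u_b+f_b-Q/\varepsilon,\\ \partial_tv=d_v\Delta v+f_v,\end{cases}\tag{1.1}$$
with zero flux boundary conditions, positive coefficients, and
$$f_a=\eta_au_a\Big(1-\frac{u_a}a\Big),\qquad f_b=\eta_bu_b(1-y),\qquad f_v=\eta_vv(1-y),$$
$$Q=\phi(y)u_b-\Psi(u_a),\qquad \Psi(p):=p\,\psi(p/a).$$
We work with smooth rates in the class used in [4]:

**(H1)** $\phi,\psi\in C^\infty([0,\infty))$ are positive and nondecreasing, with bounded first derivatives.

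As $\varepsilon\to0$, solutions of (1.1) converge a.e., along a subsequence, to a solution of the macroscopic system
$$\begin{cases}\partial_tu=\Delta(d_au_a+d_bu_b)+f_a+f_b,\\ \partial_tv=d_v\Delta v+f_v,\end{cases}\qquad u_a+u_b=u,\quad Q=0,\tag{1.2}$$
again with zero flux [4, Theorem 2.2]. The two constraints determine $u_a,u_b$ uniquely from $(u,v)$. For $d_a\ne d_b$, this is a cross-diffusion of starvation driven type in the sense of Cho and Kim [8].

The homogeneous states are governed by the index
$$\alpha:=\frac{a\,\psi(1)}{b\,\phi(1)} .$$
A homogeneous coexistence state exists exactly when $\alpha<1$. It is given by
$$(u_*,v_*)=\big(a+\alpha b,\ (1-\alpha)b\big),$$
and it is linearly stable for all diffusivities [4, Theorem 4.1]. This suggests that the cross-diffusion in (1.2) creates no patterns and that $\alpha$ decides the competition. Heterogeneous steady states and the long time behaviour were left open in [4]. Later work on this class of systems concerns existence, regularity, uniqueness and the fast reaction limit [3, 5], or linear instability [6].

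We show that both expectations are true for coexistence steady states and false for the dynamics.

Section 2 states the results. The periodic orbits are constructed in Section 3, on habitats built in Appendix A. Section 4 treats steady states and global convergence. Section 5 discusses related work and the questions that remain.

### 1.2 Formal derivation of the wave mechanism

This subsection is only a guide and is not used in the proofs. If $\phi$ is steep and $v$ grows quickly, then $y\approx1$, so that $d_b\Delta u_b\approx-d_b\Delta v$. When $d_b$ is large, this term dominates. After rescaling, $P=u_a-a$ and $V=v/b$ satisfy at leading order
$$\partial_tP=-\Delta V,\qquad \partial_tV=-V\,H(P),$$
where $H$ is an increasing function determined by $\psi$. This is a nonlinear wave equation, and the neglected terms damp it weakly.

If the factor $V$ is frozen at a constant $\bar V$, the energy $\int_\Omega\big(\frac12|\nabla V|^2+\bar V\int_0^PH\big)$ is conserved. If instead $H(P)=P$ and $P$ has mean zero, then $\frac12\|P\|_{H^{-1}}^2+\int_\Omega V$ is conserved. Thus each of the two nonlinearities conserves an energy, but these energies weight the frequencies differently. Acting together on a mode and its second harmonic, the nonlinearities can amplify the wave. We balance this gain against the damping.

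## 2 Statement of the main results

We call a periodic orbit *stable* if the Floquet multiplier $1$ is algebraically simple and all other multipliers lie in the open unit disc. For $N=2$, such an orbit attracts a $W^{1,4}(\Omega)$-neighbourhood of itself exponentially.

**Theorem 2.1 (stable patterns).** *For every integer $M\ge1$ there is a smooth bounded convex domain $\Omega\subset\mathbb R^2$ with the following property. For every $\alpha>0$, there are coefficients with $d_a=d_v<d_b$ and rates satisfying (H1), with index $\alpha$ and with $1/\phi$ convex, such that (1.2) has at least $M$ distinct stable periodic orbits.*

*These orbits are classical solutions with $u,v>0$, and they are constant neither in time nor in space. They persist under small changes of the coefficients. If convexity of $\Omega$ is not required, then $\Omega$ can be chosen arbitrarily close to any given rectangle in the Hausdorff distance.*

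None of these orbits has a stationary counterpart.

**Theorem 2.2 (no stationary patterns).** *Assume (H1), and let the dimension, the domain and the coefficients be arbitrary. If $(u,v)$ is a nonnegative classical steady state of (1.2) with $u\not\equiv0$ and $v\not\equiv0$, then $\alpha<1$ and $(u,v)\equiv(u_*,v_*)$.*

For the convergence result we assume:

**(H2)** The initial data are smooth and positive on $\bar\Omega$, satisfy the boundary conditions, and do not depend on $\varepsilon$.

**Theorem 2.3 (global convergence).** *Assume (H1) and (H2), with $N\ge1$.*

*(i) Let $d_a=d_b$. If $\alpha<1$, the solution of (1.2) converges uniformly to $(u_*,v_*)$. If $\alpha\ge1$, then $v\to0$ uniformly.*

*(ii) Let $d_b=d_v$ and let $1/\phi$ be convex. If $\alpha\ge1$, the solutions of (1.1) satisfy $\sup_{0<\varepsilon\le1}\|v(t)\|_{L^\infty}\to0$. If $\alpha<1$, there are $C,c_0>0$, independent of $\varepsilon\in(0,1]$, such that*
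$$\|(u_a,u_b,v)(t)-(a,\alpha b,v_*)\|_{L^1(\Omega)}\le Ce^{-c_0t}.$$
*The same conclusions hold, for a.e. $t$, for every solution of (1.2) obtained in the limit $\varepsilon\to0$.*

**Remark 1.** In the examples of Theorem 2.1, replacing $d_b$ by $d_a$ and changing nothing else removes all the patterns, by (i). They are therefore induced by the cross-diffusion. Part (ii) contains all affine rates with $d_b=d_v$, and in particular the parameters simulated in [4].

## 3 Proof of the main theorem

In this section $N=2$. We write $\langle f\rangle$ for the mean over $\Omega$ and set $f^\circ=f-\langle f\rangle$. Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, and put
$$\mathcal A=-\Delta/\lambda_1,\qquad \omega=\mathcal A^{1/2},\qquad \omega_k=\sqrt{\lambda_k/\lambda_1}.$$
We use three conditions on the habitat.

- **(R1)** $\lambda_1$ and $4\lambda_1$ are simple eigenvalues. We denote real eigenfunctions for them by $\varphi_1$ and $\varphi_2$, with $\langle\varphi_j^2\rangle=1$.
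- **(R2)** $\Gamma:=\langle\varphi_1^2\varphi_2\rangle\ne0$ and $\Xi:=2\langle\varphi_1^2\varphi_2^2\rangle-\langle\varphi_1^4\rangle\ne0$.
- **(R3)$_\Lambda$** If $k,l\ge0$, $\omega_k,\omega_l\le\Lambda$, and one of $\omega_k\pm\omega_l$ is a nonzero integer, then $\omega_k,\omega_l\in\{0,1,2\}$.

**Proposition 3.1.** *There is a bounded Lipschitz domain $\Omega_*$ satisfying (R1) and (R2), and there are smooth domains $\Omega_n\to\Omega_*$ satisfying (R1), such that:*

- *for each $\Lambda$, the domain $\Omega_n$ satisfies (R3)$_\Lambda$ when $n$ is large;*
- *the eigenfunctions $\varphi_1,\varphi_2$ of $\Omega_n$ are uniformly bounded, and each moment $\langle\varphi_1^i\varphi_2^j\rangle$ converges to that of $\Omega_*$.*

*One can arrange either that all $\Omega_n$ are convex, or that $\Omega_*$ is arbitrarily close to a given rectangle.*

The proof is in Appendix A.

### 3.1 Reduction to a damped wave system

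Let $h$ be a real polynomial with $h(0)=0$, and let $\mu,\nu,\sigma>0$. We consider, with Neumann conditions,
$$\begin{cases}\partial_tP=-\mu\nu\mathcal AP+\mu^{-1}\mathcal AV-2\mu\nu\,(P+P^2/a),\\ \partial_tV=-\mu\nu\mathcal AV-\mu V\big(P+\mu h(P)+K(V)\big),\end{cases}\qquad K(V):=\sigma^2\log\frac{\alpha}{1-V}.\tag{3.1}$$

**Lemma 3.2.** *Let $0<R<a$, and assume $1+\mu h'>\sigma^2/(a-R)$ on $[-R,R]$. Suppose that (3.1) has finitely many given stable periodic orbits with $|P|<R$ and $0<V<1$. Then there are coefficients and rates as in Theorem 2.1 for which (1.2) has stable periodic orbits with $(u-a,v/b)$ arbitrarily close to the given ones. They persist under small changes of the coefficients.*

*Proof.* For small $\kappa>0$, take
$$b=\kappa,\quad d_a=d_v=\frac{\mu\nu}{\lambda_1},\quad d_b=d_a+\frac1{\kappa\mu\lambda_1},\quad \eta_a=2\mu\nu,\quad\eta_b=\eta_v=\frac{\mu\sigma^2}\kappa,$$
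$$\phi(y)=e^{(y-1)/\kappa}\quad(0\le y\le2),\qquad \Psi(a+P)=\alpha\kappa\,e^{(P+\mu h(P))/\sigma^2}\quad(|P|\le R).$$
The index equals $\alpha$. The assumption on $h'$ makes $\Psi(p)/p$ strictly increasing, so $\psi$ has an extension satisfying (H1). We extend $\phi$ to a bounded, increasing, smooth log-concave function. Then (H1) holds and $1/\phi$ is convex.

Set $U=u-a$, $V=v/b$ and $y=1+\kappa Y$. Then $u_b=\kappa(1-V+\kappa Y)$ and $u_a=a+P$ with $P=U-u_b$. The constraint $Q=0$ becomes
$$e^Y(1-V+\kappa Y)=\alpha\, e^{(P+\mu h(P))/\sigma^2}.$$
Near the ranges of the given orbits, this defines $Y$ as a smooth function of $(U,V,\kappa)$ for $\kappa$ near $0$. At $\kappa=0$ we have $\sigma^2Y=U+\mu h(U)+K(V)$. For small $\kappa>0$ the corresponding $u_a,u_b$ are positive, and (1.2) reads
$$\begin{aligned}\partial_tU&=-\mu\nu\mathcal AU+\mu^{-1}\mathcal A(V-\kappa Y)-2\mu\nu(P+P^2/a)-\mu\sigma^2u_bY,\\ \partial_tV&=-\mu\nu\mathcal AV-\mu\sigma^2VY.\end{aligned}$$
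This system is smooth in $\kappa$ and equals (3.1) at $\kappa=0$. Its diffusion matrix is triangular with positive diagonal.

We use Amann's theorem [1]. A smooth quasilinear system in divergence form with zero flux, whose diffusion matrix has its spectrum in the open right half-plane, generates a local semiflow on $W^{1,4}(\Omega)$. For $t>0$, this semiflow is smooth in time, in the data and in parameters.

Hence the Poincaré map of each given orbit is $C^1$ jointly in the initial point and in $\kappa$. At $\kappa=0$ it has a fixed point where its derivative has spectral radius less than one. The fixed point and this inequality persist for small $\kappa$. The same argument applies to subsequent small changes of the coefficients. ∎

We next put (3.1) in a form suited to averaging. Write
$$P=m+\xi,\qquad V=\rho^2+\mu\rho z,\qquad\langle\xi\rangle=\langle z\rangle=0,$$
and set
$$\mathbf m=(m,\rho),\qquad\zeta=\tfrac12(\xi-i\omega z),\qquad ds=\rho\,dt.$$
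Thus $\xi=\zeta+\bar\zeta$ and $z=i\omega^{-1}(\zeta-\bar\zeta)$. Separating means and fluctuations in (3.1) gives
$$\partial_s\zeta=i\omega\zeta-\frac{\mu\nu}\rho\,\omega^2\zeta+\mu F(\zeta,\mathbf m,\mu),\qquad \partial_s\mathbf m=\mu G(\zeta,\mathbf m,\mu).\tag{3.2}$$
At $\mu=0$, with $K$ and $K'$ evaluated at $\rho^2$,
$$\begin{aligned}F&=-\frac\nu\rho\Big(\xi+\frac{(P^2)^\circ}a\Big)+\frac{i\omega}2\Big[\Big(\rho K'+\frac{m+K}{2\rho}\Big)z+\frac{(z\xi)^\circ}\rho+h(P)^\circ\Big],\\ G&=\Big(-\frac{2\nu}\rho\Big(m+\frac{\langle P^2\rangle}a\Big),\ -\frac{m+K}2\Big).\end{aligned}\tag{3.3}$$

Let $\mathcal H^\ell$ be the space of complex functions of mean zero with norm $\langle|\omega^\ell\zeta|^2\rangle^{1/2}$, regarded as a real Hilbert space. In two dimensions, the space $\{f\in H^2:\partial_nf=0\}$ embeds in $L^\infty$ and is stable under products and smooth compositions. So $F$ and $G$ are smooth up to $\mu=0$ for $\zeta\in\mathcal H^2$ and $0<\rho<1$, with values in $\mathcal H^1$ and $\mathbb R^2$.

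Their derivatives consist of multiplications by bounded functions, means and at most one factor $\omega$. They therefore extend to bounded operators from $\mathcal H^0\times\mathbb R^2$ to $\mathcal H^{-1}\times\mathbb R^2$, which depend continuously on the base point.

### 3.2 The amplitude equations

Let $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and define
$$[f]_j:=\frac1{2\pi}\int_{\mathbb T}\langle f\varphi_j\rangle e^{-ij\theta}\,d\theta\qquad(j=1,2).$$
We insert
$$\zeta=Ae^{i\theta}\varphi_1+Be^{2i\theta}\varphi_2\tag{3.4}$$
into (3.3). With $\mathcal E=2|A|^2+2|B|^2$, the averaged system in the slow time $\tau=\mu s$ is
$$\begin{aligned}A'&=-\frac\nu\rho A+[F]_1,&B'&=-\frac{4\nu}\rho B+[F]_2,\\ m'&=-\frac{2\nu}\rho\Big(m+\frac{m^2+\mathcal E}a\Big),\quad&\rho'&=-\frac{m+K(\rho^2)}2.\end{aligned}\tag{3.5}$$

A *rotating wave* is a solution $(Ae^{ic\tau},Be^{2ic\tau},\mathbf m)$ with constants $A>0$, $B$, $\mathbf m$ and $c$. We call it *stable* if the linearisation in the rotating frame has $0$ as a simple eigenvalue, and all other eigenvalues have negative real part. In that case the equations for $(A,B,\mathbf m,c)$ have an invertible Jacobian.

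We have $[z\xi]_1=-\frac i2\Gamma\bar AB$ and $[z\xi]_2=i\Gamma A^2$. If we set $\rho=1$ and $m=K=K'=1/a=0$, the first line of (3.5) therefore becomes
$$A'=-2\nu A+\frac\Gamma4\bar AB+\frac i2[h(\xi)]_1,\qquad B'=-5\nu B-\Gamma A^2+i[h(\xi)]_2.\tag{3.6}$$

**Lemma 3.3.** *Assume (R1) and (R2). There are a polynomial $h$ with $h(0)=0$ and a number $\nu>0$ such that (3.6) has $M$ stable rotating waves with distinct amplitudes $A$.*

*Proof. First step: choice of $h$.* Infinitely many of the moments $\langle\varphi_1^{2n}\varphi_2\rangle$ are nonzero. Otherwise, the Weierstrass theorem would give $\langle f(\varphi_1^2)\varphi_2\rangle=0$ for every continuous $f$ with $f(0)=0$, contradicting $\Gamma\neq0$.

For an even polynomial $h_0(\xi)=\sum_{n\ge1}\beta_n\xi^{2n}$, put
$$S(r):=[h_0(2r\cos\theta\,\varphi_1)]_2=\sum_n\beta_n\binom{2n}{n+1}\langle\varphi_1^{2n}\varphi_2\rangle\, r^{2n},\qquad\Theta(r):=\frac{3\Gamma S(r)}{4r^2}.$$
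By Descartes' rule of signs, a nontrivial combination of $2M$ monomials has at most $2M-1$ positive zeros, counted with multiplicity. We can therefore choose $h_0$ so that
$$\Theta(r)=2,\qquad r\Theta'(r)=-1\qquad\text{for }r=1,\dots,M.$$
We take $h(\xi)=h_0(\xi)+\xi^3/(3\Xi\nu)$.

*Second step: existence.* Write $A=re^{i\vartheta}$ and $B=\nu we^{2i\vartheta}$. By rotation invariance we may compute at $\vartheta=0$. The cubic term only changes phases, because
$$[\xi^3]_1=3\big(\langle\varphi_1^4\rangle|A|^2+2\langle\varphi_1^2\varphi_2^2\rangle|B|^2\big)A,\qquad [\xi^3]_2=3\big(2\langle\varphi_1^2\varphi_2^2\rangle|A|^2+\langle\varphi_2^4\rangle|B|^2\big)B.$$
Since $h_0$ is even, $[h_0]_1=O(\nu)$ and $[h_0]_2=S(r)+O(\nu)$. The identity $\int_{\mathbb T}\langle h_0(\xi)\partial_\theta\xi\rangle\,d\theta=0$ reads
$$\operatorname{Im}(\bar A[h_0]_1)+2\operatorname{Im}(\bar B[h_0]_2)=0.$$
It gives $r\operatorname{Im}[h_0]_1=2\nu S(r)\operatorname{Im}w+O(\nu^2)$. Also $\vartheta'=\langle\varphi_1^4\rangle r^2/(2\Xi\nu)+O(\nu)$. Hence
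$$\begin{aligned}\nu^{-1}r'&=-2r+\frac\Gamma4\,r\operatorname{Re}w-\frac{S(r)}r\operatorname{Im}w+O(\nu),\\ \nu\, w'&=-\Gamma r^2+iS(r)+ir^2w+O(\nu),\end{aligned}\tag{3.7}$$
where the right-hand sides are smooth up to $\nu=0$ for $r>0$.

At $\nu=0$, the second right-hand side vanishes for $w=-S(r)/r^2-i\Gamma$. The first then equals $r(\Theta(r)-2)$. So there are zeros at $r=1,\dots,M$, with Jacobian determinant $-r^4$. They persist for small $\nu$ and give rotating waves.

*Third step: stability.* Let $J$ be the Jacobian matrix of $(r',w')$ at one of these zeros. The matrix $\nu J$ tends to a matrix with eigenvalues $0,\pm ir^2$. Thus $J$ has a complex conjugate pair of eigenvalues $\nu^{-1}(\pm ir^2+o(1))$. Since $\det J=\nu^{-1}(-r^4+o(1))$, the third eigenvalue is $-\nu+o(\nu)$.

The trace of $J$ is the divergence of the vector field (3.6), because the phase contributes only the eigenvalue $0$. The derivatives $\partial_A[h]_1$ and $\partial_B[h]_2$ are real, so this divergence is exactly $-14\nu$. The conjugate pair therefore has real part $-13\nu/2+o(\nu)<0$. ∎

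The next lemma is the reason why every value of $\alpha$ is allowed.

**Lemma 3.4.** *Suppose that (3.6) has $M$ stable rotating waves. Fix $\gamma>0$ such that $\gamma\mathcal E<1$ for each of them. Let $\alpha>0$ and set*
$$1/a=\gamma\sigma^2\log(1/\sigma).$$
*For small $\sigma$, each wave continues to a stable rotating wave of (3.5) with $\rho<1$. As $\sigma\to0$, the amplitudes converge to the given ones, $\rho\to1$, and $m,K'(\rho^2)\to0$.*

*Proof.* For $\mathcal E$ near one of the given values, let $m$ be the small root of $m=-(m^2+\mathcal E)/a$. The equation $m+K(\rho^2)=0$ then means
$$1-\rho^2=\alpha\,\sigma^{\gamma(m^2+\mathcal E)}.$$
The exponent stays in a compact subset of $(0,1)$. Consequently
$$K'=\frac{\sigma^2}{1-\rho^2}\to0,\qquad K''=\frac{\sigma^2}{(1-\rho^2)^2}\to0,\qquad \frac1a=o(K').\tag{3.8}$$
A derivative in $\mathcal E$ costs at most a factor $C\log(1/\sigma)$. So $m$, $1-\rho$ and $K'$ tend to zero in $C^1$ as functions of $\mathcal E$. After substitution, the first line of (3.5) is $C^1$-close to (3.6), and the rotating waves persist.

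Consider the Jacobian matrix in the variables $(r,w,m,\rho)$. Its limit is block triangular, with diagonal blocks $J$, $-2\nu$ and $0$. Only the simple eigenvalue near $0$ needs to be examined.

At the wave, the derivative of $m'$ with respect to $\rho$ vanishes, and its derivatives with respect to $(r,w)$ are $O(1/a)$. If we delete the latter entries, the matrix is block triangular and the small eigenvalue is $-\rho K'$. A simple eigenvalue is a locally Lipschitz function of the matrix. The true eigenvalue is therefore $-\rho K'+O(1/a)$, which is negative by (3.8). ∎

### 3.3 From rotating waves to periodic orbits

**Lemma 3.5.** *Given $h$, $\nu$ and $R_0$, there is $\Lambda$ with the following property. Let $\Omega$ be smooth and satisfy (R1) and (R3)$_\Lambda$. Consider a stable rotating wave of (3.5) such that*
$$|\xi|+|z|\le R_0\ \text{ on }\mathbb T\times\Omega,\qquad \tfrac12\le\rho<1,\qquad |m|,\ 1/a,\ K'(\rho^2)\le\tfrac12.$$
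*Then, for small $\mu>0$, system (3.1) has a stable periodic orbit. In the variables (3.2), and as a function of its phase $\theta$, this orbit converges uniformly to (3.4) and $\mathbf m$ as $\mu\to0$.*

*Proof.* Let $D=2\max(2,\deg h)$. Along (3.4) and at $\mu=0$, the maps $F,G$ and their first derivatives are trigonometric polynomials in $\theta$ of degree at most $D$. Since $\omega\ge1$ on $\mathcal H^0$, (3.3) gives
$$\|D_\zeta F\|_{\mathcal H^0\to\mathcal H^{-1}}\le C_0,$$
where $C_0$ depends only on $h,\nu,R_0$. We choose
$$\Lambda=D+3+2C_0/\nu.$$

*First step: the periodic problem.* We look for a $2\pi$-periodic function of $\theta=(1+\mu c)s$, where $c$ is unknown. Write $\mathbf m=\bar{\mathbf m}+\mu\tilde{\mathbf m}(\theta)$, with $\tilde{\mathbf m}\in H^1(\mathbb T)$ of mean zero. Let $\mathcal X^\ell=H^1(\mathbb T;\mathcal H^\ell)$.

Let $T_\mu$ multiply the component with time frequency $n\in\mathbb Z$ and spatial index $k\ge1$ by
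$$t_{nk}=\Big[\,i\Big(cn+\frac{n-\omega_k}\mu\Big)+\frac{\nu\omega_k^2}{\bar\rho}\Big]^{-1}.$$
Denote the $\theta$-mean of $G$ by $\bar G$. With a phase condition added, (3.2) becomes
$$\begin{gathered}\zeta=T_\mu\Big[F+\nu\Big(\frac1{\bar\rho}-\frac1\rho\Big)\omega^2\zeta\Big],\qquad \bar G=0,\\ \tilde{\mathbf m}=\frac{\partial_\theta^{-1}(G-\bar G)}{1+\mu c},\qquad\operatorname{Im}[\zeta]_1=0,\end{gathered}\tag{3.9}$$
for the unknowns $\zeta\in\mathcal X^2$, $\bar{\mathbf m}$, $\tilde{\mathbf m}$ and $c$.

We have $|t_{nk}|\le C\omega_k^{-2}$. The identity $(1+\mu c)n-\omega_k=\mu\operatorname{Im}(1/t_{nk})$ also gives $|nt_{nk}|\le C$. Hence the first two derivatives of $t_{nk}$ in $(c,\bar\rho)$ are bounded by $C|t_{nk}|$. For fixed $k$, we have $\sup_{n\ne\omega_k}|t_{nk}|\to0$ as $\mu\to0$.

It follows that $T_\mu\to T_0$ in $\mathcal L(\mathcal X^1,\mathcal X^2)$, together with these derivatives and locally uniformly in $(c,\bar\rho)$. Here $T_0$ is the compact operator with multiplier $(icn+\nu n^2/\bar\rho)^{-1}$ if $n=\omega_k$, and $0$ otherwise.

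Moreover, $T_\mu$ is uniformly bounded from $\mathcal X^0$ to $\mathcal X^2$. Since $\rho-\bar\rho=O(\mu)$, the term containing $\omega^2\zeta$ in (3.9) is $O(\mu)$ in $C^1$. Thus (3.9) converges locally in $C^1$ to a limit problem at $\mu=0$.

*Second step: existence.* By (R1) and (R3)$_\Lambda$, the components with $n=\omega_k$ are the two in (3.4) and possibly some with $n>\Lambda$. Along (3.4), $F$ has no component of the latter kind. So the rotating wave solves the limit problem.

The linearisation of the limit problem is Fredholm of index zero. Take an element of its kernel, and let $\zeta^h$ be its part with $n=\omega_k>\Lambda$. The other parts generate only time frequencies up to $D+2$. Therefore, in $L^2(\mathbb T;\mathcal H^0)$,
$$\|\zeta^h\|\le\frac{C_0}{\nu\Lambda}\|\zeta^h\|,$$
and so $\zeta^h=0$. The variations of $(A,B,\bar{\mathbf m},c)$ then vanish because the rotating wave is stable. The variation of $\tilde{\mathbf m}$ vanishes by its equation.

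The implicit function theorem now solves (3.9) for small $\mu$, with $c=c_\mu$ tending to the frequency of the wave. Parabolic regularity, applied in (3.1) first to $V$ and then to $P$, shows that the solution is classical.

*Third step: the limit of the variational equation.* Write a solution of the variational equation of (3.2) as $(e^{is\omega}Z,\mathbf n)$. Let $\mathcal U_\mu(\tau)$ be the propagator of $(Z,\mathbf n)$ on $\mathcal H^0\times\mathbb R^2$, in the slow time $\tau=\mu s$. The equation has the form
$$\partial_\tau(Z,\mathbf n)=\Big(-\frac\nu{\rho_\mu}\omega^2Z,\,0\Big)+e^{-i\tau\omega/\mu}\,\mathcal B_\mu\Big(\frac\tau\mu+c_\mu\tau\Big)\,e^{i\tau\omega/\mu}(Z,\mathbf n).\tag{3.10}$$
Here $\omega$ acts as $0$ on $\mathbb R^2$. Uniformly in $\theta$, we have $\rho_\mu\to\rho$ and $\mathcal B_\mu(\theta)\to\mathcal B_0(\theta)$ as operators into $\mathcal H^{-1}\times\mathbb R^2$. The limit $\mathcal B_0$ is a trigonometric polynomial of degree at most $D$.

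Fix $T>0$ and take data converging weakly as $\mu\to0$. Duhamel's formula and the singular Gronwall lemma give, on $(0,T+1]$,
$$\|Z(\tau)\|_{\mathcal H^0}+|\mathbf n(\tau)|+\tau^{1/4}\|Z(\tau)\|_{\mathcal H^{1/2}}\le C_T.$$
By (3.10), each spectral coefficient is uniformly Lipschitz in $\tau$. Hence a subsequence converges strongly, locally uniformly on $(0,T+1]$.

Test (3.10) against a fixed eigenfunction. By the $\mathcal H^{1/2}$ bound, we can truncate $Z$ to finitely many modes with a uniformly small error after time integration. The Riemann–Lebesgue lemma then removes every term with a nonzero fast frequency.

In the limit equation, the modes $k$ and $l$ are thus coupled only if one of $\omega_k\pm\omega_l$ is an integer of modulus at most $D$. This equation has a unique mild solution, by the same Gronwall estimate. Its propagator $\mathcal U_0(T)$ is compact.

We have shown that weakly convergent data give strongly convergent solutions. Since $\mathcal U_0(T)$ is compact, it follows that
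$$\|\mathcal U_\mu(T_\mu)-\mathcal U_0(T)\|\to0\qquad\text{whenever }T_\mu\to T.\tag{3.11}$$

*Fourth step: stability.* By (R3)$_\Lambda$, the limit equation splits into three parts.

(a) On $\mathbf n$ and the modes $\varphi_1,\varphi_2$, it is the linearisation of (3.5) along the rotating wave. Its propagator is a bounded rank-one operator plus an exponentially decaying one.

(b) Any other eigenspace with frequency $\omega_k\le\Lambda-D$ is coupled only to itself. Let $\Pi$ be the projection onto it, and let $W$ be the $\theta$-mean of $h'(P)$. Since $\xi$ and $z$ have zero $\theta$-mean, and $m+K=0$, (3.3) gives
$$Z'=-\Big[\frac\nu\rho\Big(\omega_k^2+1+\frac{2m}a\Big)+\frac{\rho K'}2\Big]Z+\frac{i\omega_k}2\,\Pi(WZ).$$
The last term is skew-adjoint because $W$ is real. So $Z$ decays exponentially.

(c) On the modes with $\omega_k>\Lambda-D$, we have
$$\frac12\frac d{d\tau}\|Z\|^2\le-\nu\|\omega Z\|^2+C_0\|Z\|\,\|\omega Z\|\le-\frac\nu2\|Z\|^2.$$

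For large $T$, the product of the two largest singular values of $\mathcal U_0(T)$ is therefore less than $1/2$. The period in the variable $\tau$ tends to zero, so we can choose multiples $T_\mu\to T$ of it. The corresponding power of the monodromy operator equals $\mathcal U_\mu(T_\mu)$ up to a unitary factor.

By (3.11) and Weyl's inequality, the two largest multipliers, counted with algebraic multiplicity, have a product of modulus less than one. One multiplier equals $1$. Hence it is simple, and all others lie in the open unit disc.

Finally, the changes of variables and of time do not affect the multipliers. By parabolic smoothing, the multipliers are also the same in $W^{1,4}$. ∎

### 3.4 End of the proof of the main result

We make the choices in the following order.

1. Take $\Omega_*$ and $\Omega_n$ from Proposition 3.1. Apply Lemma 3.3 to $\Omega_*$ to fix $h$ and $\nu$.
2. System (3.6) depends on the domain only through finitely many moments. For large $n$, its $M$ stable waves thus persist on $\Omega_n$. They satisfy $|\xi|+|z|\le R_0-1$ for some $R_0$ independent of $n$.
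3. Take $\Lambda$ from Lemma 3.5. Fix $\Omega=\Omega_n$ with $n$ so large that (R3)$_\Lambda$ also holds. This domain does not depend on $\alpha$.
4. Given $\alpha>0$, apply Lemma 3.4. Take $\sigma<1/2$ so small that the bounds of Lemma 3.5 hold and $a>R_0+2$.
5. For small $\mu$, Lemma 3.5 gives $M$ stable periodic orbits of (3.1). They satisfy the hypotheses of Lemma 3.2 with $R=R_0+1$, and that lemma transfers them to (1.2).

On each orbit, $\langle u\varphi_1\rangle$ is arbitrarily close to $2A\cos\theta$, where $A$ is the amplitude of the corresponding wave. The orbits are therefore distinct, and they are constant neither in time nor in space. This proves Theorem 2.1. ∎

## 4 Steady states and global stability analysis

In this section we write $p=u_a$, $q=u_b$ and $f=f_a+f_b$. We also set
$$q_*=\alpha b,\qquad c_*=\Psi(a)=\phi(1)q_*.$$

**Lemma 4.1.** *Assume $Q=0$ and $u>0$. Then $y$ is strictly increasing in each of the variables $w=d_ap+d_bq$ and $v$. Moreover,*
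$$y\ge1,\ f\ge0\ \Longrightarrow\ p\le a,\ q\le q_*,\qquad\qquad y\le1,\ f\le0\ \Longrightarrow\ p\ge a,\ q\ge q_*.$$

*Proof.* The expression $w=d_a\Psi^{-1}\big(\phi(y)(by-v)\big)+d_b(by-v)$ is strictly increasing in $y$ and strictly decreasing in $v$. This gives the first claim.

If $y\ge1$ and $f\ge0$, then $f_b\le0\le f_a$. So $p\le a$, and $q=\Psi(p)/\phi(y)\le q_*$. The other implication is symmetric. ∎

### 4.1 Proof of Theorem 2.2

We have $-\Delta w=f$ with $|f|\le Cw$, and $-d_v\Delta v=\eta_vv(1-y)$. The strong maximum principle and Hopf's lemma give $w,v>0$ on $\bar\Omega$. Under the Neumann condition, the Laplacian is nonpositive at any maximum in $\bar\Omega$ and nonnegative at any minimum; compare [15].

At a minimum point of $v$ we have $y\ge1$. At a maximum point of $w$, both $w$ and $v$ are at least as large as at that point, so $y\ge1$ there too. We also have $f\ge0$ there. Lemma 4.1 gives
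$$\max w\le d_aa+d_bq_*.$$
In the same way, a maximum of $v$ and a minimum of $w$ give $\min w\ge d_aa+d_bq_*$.

Thus $w$ is constant, and every point is both a maximum and a minimum of $w$. It follows that $y=1$, $p=a$ and $q=q_*$ everywhere. Hence $v=v_*$, and positivity forces $\alpha<1$. ∎

### 4.2 Proof of Theorem 2.3 (i)

We use contracting rectangles, as in [7]. The system is now semilinear, and $w$ is a multiple of $u$. Let $\overline u,\overline v$ be the upper limits of the spatial maxima as $t\to\infty$. Let $\underline u,\underline v$ be the lower limits of the spatial minima.

We have $\overline v\le b$, and $f<0$ for large $u$. So the solution is global and bounded. If $u\le\delta$ and $v\le b+\delta$ with $\delta$ small, then $p/u$ is bounded away from zero and $f_b\ge-C\delta u$. Hence $f/u$ has a positive lower bound there, and $\underline u>0$.

Scalar comparison gives $v_1,v_2\in[\underline v,\overline v]$ with $f(\underline u,v_1)\le0\le f(\overline u,v_2)$. It also gives
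$$y(\overline u,\underline v)\ge1,\qquad\text{and}\qquad y(\underline u,\overline v)\le1\ \text{ if }\overline v>0.$$
The first inequality holds even if $\underline v=0$. Otherwise, at large times, $\min v$ would grow exponentially whenever it is below $\underline v+\delta$.

Lemma 4.1 at $(\overline u,v_2)$ gives $\overline u\le u_*$. If $\alpha<1$, then $y(u_*,\underline v)\ge1=y(u_*,v_*)$, so $\underline v\ge v_*>0$.

Suppose that $\overline v>0$. Lemma 4.1 at $(\underline u,v_1)$ gives $\underline u\ge u_*$, and hence $y(u_*,\overline v)\le1$. At the state $(u_*,\overline v)$ we must have $q\ge q_*$. Indeed, $q<q_*$ would give $p>a$, and then $q=\Psi(p)/\phi(y)>q_*$. Therefore $\overline v\le b-q_*=v_*$. This is impossible for $\alpha\ge1$, and it proves convergence for $\alpha<1$. ∎

### 4.3 Proof of Theorem 2.3 (ii)

Let $d=d_b=d_v$ and $\chi=1/\phi$. All constants below are independent of $\varepsilon\in(0,1]$.

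*First step: moving invariant regions.* For $c,W>0$, define $y_0(c,W)$ by $by_0=c\chi(y_0)+W$. Given a Lipschitz function $\theta(t)\ge0$, consider
$$c'=\phi(0)\theta-C_1c\,(y_0-1)_+,\qquad W'=-\eta_vW(y_0-1)_+,\qquad \Psi(\underline p)=c+\varepsilon\theta.\tag{4.1}$$
Assume that $c\le c_*$, that $W\le W_0:=\max(b,\|v(0)\|_\infty)$, and that
$$\underline p'\le f_a(\underline p)-\theta.\tag{4.2}$$
We claim that, for a large fixed $C_1$, system (1.1) preserves the inequalities
$$p\ge\underline p,\qquad R:=q-c\chi(y)\ge0,\qquad v\le W.\tag{4.3}$$

Since $d_b=d_v$ and $\chi''\ge0$,
$$(\partial_t-d\Delta)R\ge\Big(1+\frac{c|\chi'|}b\Big)\Big(f_b-\frac Q\varepsilon\Big)+\frac{c|\chi'|}bf_v-c'\chi.\tag{4.4}$$
By the maximum principle for weakly coupled systems, as in [9], it suffices to check the three faces of (4.3).

- If $v=W$, then $y\ge y_0$, so $f_v\le W'$.
- If $p=\underline p$, then $Q/\varepsilon\ge-\theta$, and we use (4.2).
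- If $R=0$, then $y\le y_0\le C$ and $-Q/\varepsilon\ge\theta\ge\phi(0)\chi(y)\theta$. The terms with $f_b$ and $f_v$ in (4.4) add up to at least $-C_1c\chi(y)(y_0-1)_+$. So the right-hand side of (4.4) is nonnegative.

This proves the claim.

*Second step: one-sided bounds.* The curve $\{y_0=1\}$ is the line $W=b-c/\phi(1)$. The flow (4.1) preserves the condition $y_0\ge1$. The function $I=\log c-(C_1/\eta_v)\log W$ satisfies
$$I'=\phi(0)\theta/c.$$
Once $\theta$ vanishes, $c$ and $W$ are nonincreasing and $I$ is constant. They cannot both tend to zero when $y_0\ge1$. They therefore converge to a point of the line with positive coordinates.

Put $c_\sharp=\min(c_*,b\phi(1))$. Let $c_1$ be the supremum of those $c\in(0,c_\sharp)$ for which
$$\Psi(p)\ge c,\qquad q\phi(y)\ge c,\qquad v\le b-c/\phi(1)$$
hold for all large $t$, uniformly in $\varepsilon$. Taking $\theta=0$, $W(0)=W_0$ and $c(0)$ small shows that $c_1>0$.

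Suppose that $c_1<c_\sharp$. At a large time, which we relabel as $0$, start (4.1) from the point of the line with $c=c_1-\delta$. Take $\theta=\gamma t(1-t)$ on $[0,1]$ and $\theta=0$ afterwards.

For small $\gamma$ and $\delta$, the function $\underline p$ stays near $\Psi^{-1}(c_1)\in(0,a)$ on $[0,1]$. There $f_a(\underline p)$ has a positive lower bound, while $\underline p'+\theta\le C\gamma$. So (4.2) holds on $[0,1]$. It also holds afterwards, because $\underline p$ is then nonincreasing.

The function $I$ increases by at least $\gamma\phi(0)/(6c_*)$, and it is increasing in $c$ along the line. If $\delta$ is small compared with $\gamma$, the limit point therefore has $c>c_1$. This contradicts the definition of $c_1$.

Hence $c_1=c_\sharp$. For $\alpha\ge1$ this says that $v\to0$ uniformly. For $\alpha<1$ and any $\delta>0$, it gives a time $T_0$ after which
$$p\ge a/2,\qquad q\ge q_*/2,\qquad 0<v\le v_*+\delta.\tag{4.5}$$

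*Third step: an entropy on the region (4.5).* Let $j(q)=q\log(q/q_*)$, so that $j'\ge1-\log2$ on $[q_*/2,\infty)$. Define $k$ by
$$k(v_*)=0,\qquad \eta_vv\,k'(v)=-\eta_b\,j(b-v).$$
The function $vj'(b-v)+j(b-v)$ is positive on $[0,v_*]$. For small $\delta<q_*/2$, we thus have $k''(v)\ge c_0/v^2$ on $(0,v_*+\delta]$. Here and below, $c_0>0$ may change from line to line.

Set $E=\int_\Omega e$, where
$$e=\int_a^p\log\frac{\Psi(r)}{c_*}\,dr+\int_{q_*}^q\log\frac r{q_*}\,dr+b\int_1^y\log\frac{\phi(r)}{\phi(1)}\,dr+k(v).$$
Each term is convex. Since $d_b=d_v$, each of $p,q,y,v$ solves a heat equation with a source, so the diffusion dissipates each term.

The reaction terms contribute
$$f_a\log\frac{\Psi(p)}{c_*}+(1-y)\Big[(\eta_bq+\eta_vv)\log\frac{\phi(y)}{\phi(1)}+\eta_b\big(j(q)-j(b-v)\big)\Big]-\frac Q\varepsilon\log\frac{q\phi(y)}{\Psi(p)}.$$
As $q-(b-v)=b(y-1)$, on (4.5) this is at most
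$$-c_0\Big[(p-a)^2+(y-1)^2+Q\log\frac{q\phi(y)}{\Psi(p)}\Big]\le-c_0\varrho^2,\qquad\varrho:=|(p,q,v)-(a,q_*,v_*)|.$$
For large $(p,q)$, the first two terms suffice for the last inequality. On bounded sets, the third term controls $Q^2$, and $|q-q_*|\le C(|Q|+|p-a|+|y-1|)$. We conclude that
$$E'\le-c_0\mathcal D,\qquad\mathcal D:=\int_\Omega\big(|\nabla\log v|^2+\varrho^2\big).$$

On (4.5) we have $c_0\min(\varrho,\varrho^2)\le e\le C(\varrho^2+\ell)$, where $\ell=\log_+(v_*/2v)$. If the set $\{\ell>0\}$ fills at most half of $\Omega$, Poincaré's inequality gives
$$\int_\Omega\ell\le|\{\ell>0\}|+\int_\Omega\ell^2\le C\mathcal D.$$
Otherwise $\mathcal D\ge c_0$. In both cases, $E'\le-c_0\min(E,1)$.

By [4, Lemmas 3.2 and 3.3], the mass of $u$ on $[0,T_0]$ and the $L^2$ norms of $p(T_0),q(T_0)$ are bounded uniformly in $\varepsilon$. Also $\frac d{dt}\int_\Omega\log v\ge-\eta_v\int_\Omega y$. Hence $E(T_0)$ is uniformly bounded, and $E$ decays exponentially. The lower bound for $e$ gives the $L^1$ estimate. The estimates pass to the limit $\varepsilon\to0$ by a.e. convergence and Fatou's lemma. ∎

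## 5 Concluding remarks and discussion

Two Lotka–Volterra competitors with linear diffusion have no stable heterogeneous equilibrium on a convex domain [14], and no attracting periodic orbit on any domain [11]. In the Shigesada–Kawasaki–Teramoto model, cross-diffusion produces stationary patterns [15]. Periodic patterns have been found there through Hopf bifurcation from stationary ones; see [17] and its references.

That route is closed for (1.2). By Theorem 2.2 and [4], the only coexistence steady state is homogeneous, and it never loses its linear stability. Theorem 2.1 shows that even a complete knowledge of the coexistence steady states and their spectra does not decide whether such a system forms patterns.

From the modelling side, the case $\alpha\ge1$ has a simple explanation. Logistic growth is concave, so an oscillation lowers the mean of $u_a$ below $a$; this is the equation for $m$ in (3.5). Fewer generalists then switch to the shared resource, which leaves room for the specialist. The effect is related to the coexistence through fluctuations described by Armstrong and McGehee [2]. Here, however, dispersal alone generates the fluctuation, since the homogeneous dynamics drives $v$ to extinction.

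Several ingredients of the proof have precedents. Wave-like behaviour caused by cross-diffusion was observed numerically in predator–prey models [18]. Growth of resonant waves with non-conservative coupling is classical in plasma physics [19]. Lemma 3.5 is a form of resonant averaging; see [12] for finite-time results on weakly damped equations. Appendix A uses the method of analytic paths of domains, as in [16].

Our results do not classify all parameters. The patterns require steep conversion rates, a large ratio $d_b/d_a$ and a specially chosen habitat, and they are proved only for the macroscopic system. We do not know whether they occur on an interval, on a generic planar domain, or when $d_a>d_b$.

## A Proof of Proposition 3.1

For a small smooth function $g$ on $[0,\pi]$, put
$$\Omega_g=\{0<x_1<\pi,\ 0<x_2<L(1+g(x_1))\},\qquad g_j=\frac2\pi\int_0^\pi g(x)\cos jx\,dx.$$
We pull back to the rectangle $\Omega_0$ and multiply by $(1+g)^{1/2}$. The Neumann forms then have the fixed domain $H^1(\Omega_0)$ and are analytic in $g$.

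Along an analytic curve of functions $g$, all eigenvalues and eigenfunctions can be arranged in analytic branches [13, Chapter VII, Theorem 3.9 and Remark 4.22]. So a relation $\omega_k\pm\omega_l=n$ between branches holds either identically or on a countable set. The same is true for $\Gamma=0$ and $\Xi=0$ along a curve on which (R1) holds.

On an eigenspace of $\Omega_0$ with eigenvalue $\lambda$, the first variation in an $L^2$-orthonormal basis is given by Hadamard's formula
$$L\int_0^\pi g\,\big(\nabla e\cdot\nabla e'-\lambda ee'\big)\big|_{x_2=L}\,dx_1.\tag{A.1}$$
For the mode $\cos nx_1$, it equals $-n^2g_{2n}$.

We call a domain *good* if it satisfies (R1), (R2) and (R3)$_\Lambda$ for all $\Lambda$.

*First step: good domains near a rectangle.* After scaling and an arbitrarily small change of the rectangle, we may assume that $L<\pi$ and that $\ell=(\pi/L)^2$ is transcendental. The eigenvalues $\lambda_{nj}=n^2+\ell j^2$ are then simple. We have $\varphi_1=\sqrt2\cos x_1$ and $\varphi_2=\sqrt2\cos2x_1$, so $\Gamma=1/\sqrt2$ and $\Xi=1/2$.

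Suppose that two frequencies of the rectangle satisfy $\omega\pm\omega'=r\in\mathbb Z\setminus\{0\}$. Then $2r\omega=r^2+\omega^2-\omega'^2$, so $\omega\in\mathbb Q+\mathbb Q\ell$. Squaring and using transcendence shows that both modes have $j=0$.

Now take
$$g=t\,g^0+s(t)\cos4x_1,\qquad g^0=\sum_{n\ge3}e^{-n}\cos2nx_1.$$
The first variation of $\lambda_{20}-4\lambda_{10}$ is $4(g_2-g_4)$. So there is an analytic function $s(t)=O(t^2)$ for which $\lambda_{20}=4\lambda_{10}$. Along this curve, $\omega_{n0}\equiv n$ for $n\le2$, while
$$\frac{d\omega_{n0}}{dt}(0)=-\frac n2e^{-n}\qquad(n\ge3).$$
These derivatives are negative and distinct. Hence no relation forbidden by (R3) holds identically. The domain is therefore good for all small $t$ outside a countable set.

*Second step: a good convex domain.* Take $L=\pi/2$, and let $g$ range over the span of $1$, $\cos2x_1$, $\cos4x_1$, $g^0$ and $\hat g=x_1(\pi-x_1)$. At $g=0$ the eigenvalue $4$ is double, with eigenfunctions $\cos2x_1$ and $\cos2x_2$.

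Let $S(g)$ be the symmetric matrix of $-\Delta-4\lambda_1$ on the continuation of this eigenspace, in an analytic orthonormal basis. By (A.1),
$$dS_{11}=4(g_2-g_4),\qquad dS_{22}=4(g_2-g_0),\qquad dS_{12}=4g_2.$$
These linear forms are independent. So the entries of $S$ can be completed by further coordinates $g^\perp$ to an analytic chart near $0$.

In this chart, consider the set
$$\mathcal Z=\Big\{S=-r\begin{pmatrix}\cos^2\vartheta&\sin\vartheta\cos\vartheta\\ \sin\vartheta\cos\vartheta&\sin^2\vartheta\end{pmatrix},\quad 0<r<r_0,\ \vartheta\in\mathbb R,\ |g^\perp|<r_0\Big\}.$$
Near $0$, it is the set where $\det S=0$ and $\operatorname{tr}S<0$. On it we have $\lambda_2<\lambda_3=4\lambda_1$, and (R1) holds. Any two of its points are joined by an analytic curve in $\mathcal Z$, namely a segment in $(r,\vartheta,g^\perp)$.

The set $\mathcal Z$ contains the rectangles given by small constants $g>0$. By the first step, it therefore contains a good domain.

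It also contains a function with $g''<0$. To see this, take $g=t(\hat g+c)$ with $c$ constant. Since $\hat g_{2n}=-1/n^2$, we obtain as $t\to0^+$
$$S_{11}/t\to-3,\qquad S_{12}/t\to-4,\qquad S_{22}/t\to-4-4\hat g_0-8c.$$
The limit of $t^{-2}\det S$ has a simple zero in $c$, at which $S_{22}/t\to-16/3$. The implicit function theorem then gives $g\in\mathcal Z$ with $g''=-2t<0$.

Join this point to the good one by an analytic curve in $\mathcal Z$. All but countably many points of the curve are good. Those near the concave endpoint give convex domains.

*Third step: smoothing.* Let $\Omega_*=\Omega_{g^*}$ be a good domain from either step, and let $k_*$ be the index with $\lambda_{k_*}=4\lambda_1$. In both cases there is a smooth direction $\dot g$ in which $\lambda_{k_*}-4\lambda_1$ has a nonzero derivative. For $g=g^*+s\dot g$, define
$$\Omega_{n,s}=\Big\{x\in\Omega_g:\ e^{-nx_1}+e^{n(x_1-\pi)}+e^{-nx_2}+e^{n(x_2-L(1+g(x_1)))}<1\Big\}.$$
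For large $n$ and small $s$, these domains are smooth and satisfy a uniform cone condition. They exhaust $\Omega_g$ as $n\to\infty$, and they are convex if $g''<0$.

Under a uniform cone condition there are uniformly bounded $H^1$ extension operators. The Neumann eigenvalues and the simple eigenfunctions then depend continuously on the domain [10, Section 2.3]. The intermediate value theorem gives $s_n\to0$ such that $\lambda_{k_*}=4\lambda_1$ on $\Omega_n:=\Omega_{n,s_n}$. Thus (R1) holds for large $n$.

For fixed $\Lambda$, only finitely many relations enter (R3)$_\Lambda$. None of them holds on $\Omega_*$, so none holds on $\Omega_n$ for large $n$.

Finally, the Sobolev constants are uniform, so Moser's iteration bounds $\varphi_1$ and $\varphi_2$ uniformly. After a choice of signs, their extensions by zero converge in $L^2$. Hence all the moments converge. ∎
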